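\documentclass[reqno]{amsart}

\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremA}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypotheses}[lemma]{Hypotheses}

\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\dG}{\check{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\XT}{X^{\operatorname{Tan}}}
\newcommand{\XM}{X^{\text{\rm M\"ug}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tann}{Tann}
\DeclareMathOperator{\fib}{fib}
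\DeclareMathOperator{\ind}{ind}

\title[Finiteness and modularity via the $R$-matrix]{Finiteness and modularity for quantum groups at arbitrary roots of $1$, via the $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple algebraic group and $q$ a root of unity of any order. Negron proved that the fiber of $\Rep(G_q)$ over its Tannakian center is a finite, integral, braided tensor category. He computed its Frobenius-Perron dimension, realized it by a quasi-Hopf algebra, and showed that it is modular in the simply-connected, even order case. We give a short proof of these results, with no added hypotheses. The Tannakian center and the small quantum group are both read off from the $R$-matrix, and exactness of induction is obtained from an integral. The proof does not use the Steinberg representation, Lusztig's quantum Frobenius theorem, or any case analysis.
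\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $0$. A semisimple group $G$ over $k$ and a root of unity $q$ determine a braided tensor category $\Rep(G_q)$, whose objects are the integrable modules over Lusztig's divided power algebra with weights in the character lattice $X$. Its M\"uger center has a largest Tannakian subcategory $\Tann_q$. In \cite{negron23} Negron takes the fiber
\[
\Vect\ot_{\Tann_q}\Rep(G_q)
\]
as the definition of the category of small quantum group representations, and he determines its structure for all $G$ and $q$.

His proof rests on a good deal of representation theory. It uses the quantum Frobenius map \cite{lusztig93}, the structure of Lusztig's finite-dimensional algebra at small orders \cite{lentner16}, and a companion paper on the Steinberg representation \cite{negronSt}. Our purpose is to show that the formula for the $R$-matrix, together with a little Hopf algebra, can replace all three.

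\subsection{The fiber over the Tannakian center}

Regard $q$ as a bicharacter on the weight lattice, as in Section \ref{sect:data}. Let $l_\gamma$ be the order of $q(\gamma,\gamma)$, and put
\[
\XT=\{\lambda\in X:\ q(\lambda,\lambda)=1\text{ and }q(\lambda,\mu)^2=1\text{ for all }\mu\in X\}.
\]
We reprove the following two theorems from \cite{negron23}.

\begin{theoremA}[\ref{thm:1}]
For every $G$ and $q$, the fiber $\Vect\ot_{\Tann_q}\Rep(G_q)$ is a finite, integral, braided tensor category, and its Frobenius-Perron dimension is
\[
[X:\XT]\cdot\Big(\prod_{\gamma\in\Phi^+}l_\gamma\Big)^2.
\]
It is the representation category of a quasitriangular quasi-Hopf algebra $u_q$ of this dimension.
\end{theoremA}

\begin{theoremA}[\ref{thm:2}]
Let $G$ be simply-connected, and let $q$ be maximally non-degenerate with scalar parameters of even order. Then the fiber is modular, and $[X:\XT]=|Z(G)|\cdot\prod_{\alpha\text{ \rm simple}}l_\alpha$.
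\end{theoremA}

Along the way we reprove the identification of $\Tann_q$ with the representations of an explicit dual group $\dG$ (Theorem \ref{thm:dual}).

\subsection{The $R$-matrix and integrals}

The main difficulty is to show that induction from the small quantum group to the big one is exact. Following Andersen, Polo and Wen \cite{apw92}, this is usually deduced from projectivity of the Steinberg representation. We argue instead in three steps.

\begin{enumerate}
\item[({\it i})] The $R$-matrix has finite rank. Its tensor factors therefore generate a finite-dimensional Hopf algebra, and we cut $u_q$ out of a toral extension of this algebra.
\item[({\it ii})] The vectors on which the squared braiding is trivial form a subrepresentation, for formal reasons. It follows that the $u_q$-invariants in the quantum function algebra $\OO$ form a Hopf subalgebra $A$.
\item[({\it iii})] If $t$ is an integral for $u_q$, then $t\cdot\OO$ is a nonzero left ideal and left coideal in $A$. So it contains $1$, and an element $z$ with $t\cdot z=1$ makes induction exact.
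\end{enumerate}

\subsection{Related works}

The theorems above are due to Negron, and \cite{negron23} is the closest work to this one. We keep several of its ideas: the lattice $\XT$ and its detection by signs of dimensions, the toral twist with its rescaling of root vectors, and the definition of $u_q$ by coinvariants. Special cases and related constructions appear in \cite{ag03,negron21,glo}. The reduction of base change to exactness of induction goes back to Takeuchi \cite{takeuchi79} and Arkhipov-Gaitsgory \cite{ag03}.

The tools which shorten the proof are classical. Step ({\it i}) is Radford's construction of minimal quasitriangular Hopf algebras \cite{radford93}. Step ({\it iii}) follows the use of integrals and elements of trace one by Kreimer-Takeuchi \cite{kt81} and Doi \cite{doi85}; see \cite{skryabin25} for the surrounding theory. Lemma \ref{lem:simples} adapts the calculation behind the Joseph-Letzter description of the ad-finite part of a quantum group \cite{jl94,caldero93}. The passage from exactness of a relative tensor product to rigidity is also known, and is treated for general ind-algebras by Shimizu and Yadav \cite{sy26}. What we add is the observation that these tools suffice.

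\subsection{Structure of the paper}

Sections \ref{sect:background} and \ref{sect:basechange} concern general Hopf algebras, and give a criterion for a fiber to be a finite integral tensor category. Section \ref{sect:qg} lists the facts about quantum groups which we use. Sections \ref{sect:center} and \ref{sect:small} verify the criterion for $\Rep(G_q)$, and Section \ref{sect:fiber} draws the conclusions.

\section{Categorical backgrounds}
\label{sect:background}

As in \cite{negron23}, our tensor categories are the ind-completions of tensor categories in the sense of \cite{egno15}. Finiteness, duals and Frobenius-Perron dimensions refer to the objects of finite length. A finite braided tensor category is \emph{non-degenerate} if its M\"uger center is $\Vect$, and \emph{modular} if it is also ribbon.

\subsection{Corepresentations}

Let $\OO$ be a Hopf algebra with counit $\epsilon$ and bijective antipode $S$, and let $\msc{C}=\Corep(\OO)$ be its category of right comodules. We use Sweedler notation without summation signs. The algebra $\OO^\ast$ acts on each comodule by $x\cdot v=v_0\,x(v_1)$, and the finite dual $\OO^\circ$ acts on tensor products through its coproduct.

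\begin{lemma}\label{lem:kernel}
Let $g:W'\ot V\ot W\to Z$ be a morphism in $\msc{C}$, with $W$ and $W'$ finite-dimensional. Then $\{v\in V:g(W'\ot v\ot W)=0\}$ is a subobject of $V$.
\end{lemma}

\begin{proof}
It is the kernel of the adjoint morphism $V\to{}^\ast W'\ot Z\ot W^\ast$.
\end{proof}

Let $A\subseteq\OO$ be a commutative Hopf subalgebra, and put $\msc{E}=\Corep(A)$. Each $V$ in $\msc{C}$ has a largest subobject in $\msc{E}$, namely $V_{\msc{E}}=\{v:v_0\ot v_1\in V\ot A\}$.

\begin{lemma}\label{lem:regular}
The counit induces natural isomorphisms
\[
\Hom_{\msc{C}}(\one,V\ot\OO)\cong V\quad\text{and}\quad\Hom_{\msc{C}}(\one,A\ot V)\cong V_{\msc{E}}.
\]
\end{lemma}

\begin{proof}
The coinvariants in $V\ot\OO$ and $\OO\ot V$ are the elements $v_0\ot S(v_1)$ and $S^{-1}(v_1)\ot v_0$ respectively, for $v\in V$. The latter lies in $A\ot V$ exactly when $v\in V_{\msc{E}}$.
\end{proof}

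\subsection{Fibers over central subcategories}
\label{sect:model}

Suppose now that $\msc{C}$ is braided, that $\msc{E}$ lies in the M\"uger center, and that the braiding on $\msc{E}$ is the flip of vector spaces. Suppose also that $A=k[H]$ for an affine algebraic group $H$ of finite type, so that $\msc{E}=\Rep(H)$.

The fundamental theorem of Hopf modules identifies $\Vect$ with the category of $A$-modules in $\msc{E}$. This gives the standard model for the fiber,
\[
\Vect\ot_{\msc{E}}\msc{C}=\msc{C}_A:=\{\text{left $A$-modules in }\msc{C}\};
\]
see \cite[\S 4]{ag03}, \cite[Theorem 3.3]{dss19} or \cite[Theorem 4.8.4.6]{lurie}. We work with this model throughout. The braiding turns left $A$-modules into right $A$-modules, and $\msc{C}_A$ is braided monoidal under $\ot_A$. The reduction functor $\msc{C}\to\msc{C}_A$ is the braided monoidal functor $V\mapsto A\ot V$. Every module $M$ is the cokernel of a map of free modules $A\ot A\ot M\to A\ot M$, and the $A\ot V$ with $V$ finite-dimensional generate $\msc{C}_A$.

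\section{Base change via integrals}
\label{sect:basechange}

We keep the setting of Section \ref{sect:model}, and add the following.

\begin{hypotheses}\label{hyp}
We are given a finite-dimensional Hopf subalgebra $u\subseteq\OO^\circ$ and a subalgebra $B\subseteq u$ with $\Delta(B)\subseteq B\ot u$, such that
\begin{enumerate}
\item[(a)] $u$ is free as a left $B$-module;
\item[(b)] $V^B=V_{\msc{E}}$ for every $V$ in $\msc{C}$.
\end{enumerate}
\end{hypotheses}

Here $V^B$ is the subspace on which $B$ acts by the counit. Taking $V=\OO$ in (b) gives $\OO^B=A$.

For a $B$-module $Y$ and $V$ in $\msc{C}$, the coproduct makes $Y\ot V$ a $B$-module. When $V$ is finite-dimensional we have $\Hom_B(V,Y)=(Y\ot V^\ast)^B$. For $M$ in $\msc{C}_A$ the actions of $A$ and $B$ commute, because
\begin{equation}\label{eq:commute}
x\cdot(am)=(x_1\cdot a)(x_2\cdot m)=a(x\cdot m)\qquad(x\in B,\ a\in A,\ m\in M).
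\end{equation}
Writing $A^+=A\cap\ker\epsilon$, we obtain a cocontinuous functor
\[
\fib:\msc{C}_A\to\Rep(B),\qquad\fib(M)=M/A^+M,
\]
with $\fib(A\ot V)=V$.

\subsection{An element of trace one}

\begin{lemma}\label{lem:frob}
\begin{enumerate}
\item There is a nonzero $t\in B$ with $xt=\epsilon(x)t$ for all $x\in B$.
\item As a $B$-module, $B$ is a summand of some finite-dimensional object of $\msc{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional Hopf algebra has a nonzero left integral and is self-injective \cite{ls69}. The integral of $u$ is a nonzero $B$-invariant vector in $u\cong B^{\oplus r}$, which gives (1). Since $u$ is a finite-dimensional subspace of $\OO^\ast$, it acts faithfully on some finite-dimensional comodule $V$. Thus $u$ embeds in a finite sum of copies of $V$, and the embedding splits over $u$. This gives (2).
\end{proof}

The next lemma takes the place of the Steinberg representation.

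\begin{lemma}\label{lem:trace}
There is an element $z\in\OO$ with $t\cdot z=1$.
\end{lemma}

\begin{proof}
Put $I=t\cdot\OO$. Then $I\subseteq\OO^B=A$, and $I$ is a left ideal of $A$ by \eqref{eq:commute}. Since $\Delta(t\cdot f)=f_1\ot t\cdot f_2$, we have
\[
\Delta(I)\subseteq(\OO\ot I)\cap(A\ot A)=A\ot I.
\]
Choose $f\in\OO$ with $t(f)=1$, and put $b=t\cdot f$. Then $\epsilon(b)=1$, and therefore $1=S(b_1)b_2\in AI=I$.
\end{proof}

\subsection{Calculation of the fiber}

\begin{theorem}\label{thm:equiv}
Under Hypotheses \ref{hyp}, the functor $\fib:\msc{C}_A\to\Rep(B)$ is an equivalence.
\end{theorem}

\begin{proof}
Being cocontinuous, $\fib$ has a right adjoint $\ind$, and $\Hom_{\msc{C}}(V,\ind Y)=\Hom_B(V,Y)$ for $V$ in $\msc{C}$. Let $V^\ast$ run over the finite-dimensional subcomodules of $\OO$. Lemma \ref{lem:regular} gives natural isomorphisms of vector spaces
\[
\ind Y\cong\varinjlim\Hom_{\msc{C}}(V,\ind Y)=\varinjlim\Hom_B(V,Y)=(Y\ot\OO)^B.
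\]
Now $Y\ot\OO$ is a right $\OO$-module, and any $B$-invariant element $s$ in it satisfies
\[
t\cdot(sz)=(t_1\cdot s)(t_2\cdot z)=s\,(t\cdot z)=s.
\]
So $(Y\ot\OO)^B=t\cdot(Y\ot\OO)$. Hence $\ind$ preserves surjections, and is exact. By Lemma \ref{lem:frob}(2), any nonzero $Y$ receives a nonzero $B$-linear map from an object of $\msc{C}$, so that $\ind Y\neq0$. Thus $\ind$ reflects isomorphisms.

Next take $V$ and $W$ in $\msc{C}$, with $V$ finite-dimensional. By Lemma \ref{lem:regular} and hypothesis (b), the functor $\fib$ induces a bijection
\begin{align*}
\Hom_{\msc{C}_A}(A\ot V,A\ot W)&=\Hom_{\msc{C}}(\one,A\ot W\ot V^\ast)\\
&\cong(W\ot V^\ast)^B=\Hom_B(V,W).
\end{align*}
As the $A\ot V$ generate $\msc{C}_A$, this says that the unit $M\to\ind\fib(M)$ is invertible when $M$ is free. Since $\ind\circ\fib$ is right exact, the unit is invertible for all $M$. By the triangle identity $\ind$ sends the counit to an isomorphism, so the counit is invertible as well.
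\end{proof}

\subsection{Rigidity and Frobenius-Perron dimension}

\begin{theorem}\label{thm:rigid}
Under Hypotheses \ref{hyp}, $\msc{C}_A$ is a finite, integral, braided tensor category with $\FPdim(\msc{C}_A)=\dim B$. The algebra $B$ has a quasitriangular quasi-Hopf structure for which $\fib$ is a braided tensor equivalence.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equiv}, $\msc{C}_A$ is finite as a linear category and its unit $A$ is simple. By Lemma \ref{lem:frob}(2), each object $M$ of finite length has a presentation
\begin{equation}\label{eq:pres}
A\ot V'\to A\ot V\to M\to0
\end{equation}
with $V$ and $V'$ finite-dimensional.

{\it Step I, flatness}: The functor $\fib=k\ot_A-$ is exact on $\msc{C}_A$. Applying it to the surjection $A\ot V\to M$ and its kernel gives $\opn{Tor}^A_1(A/A^+,M)=0$. For $h\in H(k)$, the translation $a\mapsto h(a_1)a_2$ is an automorphism of the algebra $A$ in $\msc{C}$. Twisting $M$ by it gives another object of $\msc{C}_A$, to which the same argument applies. Hence $\opn{Tor}_1^A(A/\mathfrak{m},M)=0$ for every maximal ideal $\mathfrak{m}$ of $A$. Since $A$ is noetherian and $M$ is finitely generated, $M$ is a projective $A$-module. So $-\ot_AM$ is exact, and by the braiding so is $M\ot_A-$.

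{\it Step II, duals}: The free modules in \eqref{eq:pres} have duals. Let $M^\vee$ be the kernel of the transposed map $A\ot V^\ast\to A\ot V'^\ast$. By Step I, the duality adjunction for $A\ot V$ restricts to an isomorphism
\[
\Hom(M_1\ot_AM,M_2)\cong\Hom(M_1,M_2\ot_AM^\vee)
\]
for $M_1$ and $M_2$ of finite length. It is natural and compatible with tensoring on the left, so $M^\vee$ is a left dual of $M$. By the braiding it is also a right dual. Thus $\msc{C}_A$ is a finite braided tensor category.

{\it Step III, dimensions}: Put $d(M)=\dim\fib(M)$. This function is additive on exact sequences, and $d(M\ot_A(A\ot V))=d(M)\dim V$. Take $V$ as in Lemma \ref{lem:frob}(2), so that every simple object is a composition factor of $A\ot V$. For simples $L$ and $L'$, the object $L'$ occurs in $L\ot_AL^\vee\ot_AL'$, hence in $L\ot_AL''$ for some simple $L''$. So multiplication by $A\ot V$ on the Grothendieck group has a strictly positive matrix. Both $d$ and $\FPdim$ give positive eigenvectors of this matrix, and both equal $1$ on the unit. By the Frobenius-Perron theorem, $\FPdim=d$. Therefore $\msc{C}_A$ is integral and
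\[
\FPdim(\msc{C}_A)=\sum_{L\text{ simple}}d(L)\,d(P_L)=\dim B,
\]
where $P_L$ is the projective cover of $L$.

{\it Step IV, the quasi-Hopf structure}: Every integral finite tensor category is the representation category of a finite-dimensional quasi-Hopf algebra $B'$, and $\FPdim$ is then the vector space dimension \cite[Proposition 6.1.14]{egno15}. The forgetful functors for $B$ and $B'$ are both represented by $\bigoplus_LP_L^{\oplus d(L)}$. They are therefore isomorphic, and this identifies $B'$ with $B$. The braiding on $\msc{C}_A$ supplies the quasitriangular structure.
\end{proof}

\section{Quantum groups and their $R$-matrices}
\label{sect:qg}

\subsection{Root data and parameters}
\label{sect:data}

Let $Q\subseteq X\subseteq P$ be the root, character and weight lattices of $G$. Let $\Pi\subseteq\Phi^+$ be the simple and positive roots, $\omega_\alpha$ the fundamental weights, and $\rho=\sum_\alpha\omega_\alpha$.

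As in \cite{negron23}, the parameter $q$ is a symmetric, Weyl group invariant bicharacter $P\times P\to k^\times$ which takes values in the roots of unity and is trivial on orthogonal pairs of weights. Its scalar parameters are $q_\alpha=q(\alpha,\omega_\alpha)$ for $\alpha\in\Pi$, extended to all roots by Weyl group invariance. We have
\[
q(\alpha,\lambda)=q_\alpha^{\langle\alpha^\vee,\lambda\rangle}\quad\text{and}\quad l_\gamma:=\opn{ord}q(\gamma,\gamma)=\opn{ord}(q_\gamma^2).
\]
The value $l_\gamma=1$ is allowed.

The objects of $\Rep(G_q)$ are the locally finite, $X$-graded modules over the divided power algebra, which has generators $E_\alpha^{(a)}$, $F_\alpha^{(a)}$ and $K_\alpha=q(\alpha,-)$. Equivalently, they are the comodules over the Hopf algebra $\OO(G_q)$ of matrix coefficients. We view all operators as elements of $\widehat{U}=\OO(G_q)^\ast$, the endomorphism algebra of the forgetful functor. This algebra contains the weight projections $1_\lambda$ and the characters of $X$.

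\subsection{Standard facts}
\label{sect:facts}

The following is everything we use about $\Rep(G_q)$. The references treat a single scalar parameter, and are applied to each simple factor of the Lie algebra.

\smallskip
{\bf (Q1)} {\it Relations} \cite[\S\S 3.1, 23.1, Lemma 34.1.2]{lusztig93}. Divided powers of $E_\alpha$ and $F_\beta$ commute for $\alpha\neq\beta$. For one simple root $\alpha$, which we omit from the generators, we have
\[
\Delta E^{(a)}=\sum_{b+c=a}q_\alpha^{bc}E^{(b)}K^c\ot E^{(c)},\qquad\Delta F^{(a)}=\sum_{b+c=a}q_\alpha^{-bc}F^{(b)}\ot K^{-b}F^{(c)},
\]
\[
E^{(a)}F^{(a)}1_\lambda=\sum_{b=0}^a\qbin{\langle\alpha^\vee,\lambda\rangle}{b}_{q_\alpha}F^{(a-b)}E^{(a-b)}1_\lambda.
\]
Write $l=l_\alpha$. Then $\qbin{jl}{l}_{q_\alpha}=q_\alpha^{(j+1)l^2}j$ for $j\in\mathbb{Z}$. For $0\leq a<l$ and $j\geq0$, the element $E^{(a+jl)}$ is a nonzero multiple of $E^{(a)}(E^{(l)})^j$, and likewise for $F$.

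\smallskip
{\bf (Q2)} {\it Highest weight modules} \cite[\S\S 19.3, 31.2, 31.3]{lusztig93}. Each dominant $\lambda\in X$ has a Weyl module, generated by a highest weight vector $\eta_\lambda$, with simple quotient $L(\lambda)$. The map $x\mapsto x\eta_\lambda$ is injective on any given weight space of the negative subalgebra $U^-_q$ once all $\langle\alpha^\vee,\lambda\rangle$ are large. Symmetrically, there are modules generated by lowest weight vectors $\xi_{-\lambda}$, with the same property for $U_q^+$.

\smallskip
{\bf (Q3)} {\it Bases and the $R$-matrix} \cite[Theorem 6.7]{lusztig90}, \cite[\S 8.30]{jantzen96}, \cite[Chapter 32]{lusztig93}. Ordered monomials in divided powers of root vectors give bases $\{E^{(n)}\}$ and $\{F^{(n)}\}$ of $U^\pm_q$. They are indexed by functions $n:\Phi^+\to\mathbb{Z}_{\geq0}$ and have weights $\pm|n|$, where $|n|=\sum n_\gamma\gamma$. The braiding is $c=\opn{flip}\circ R$, where
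\[
R=\sum_nc_n\,(E^{(n)}\ot F^{(n)})\,\Omega,\qquad\Omega=\sum_{\lambda,\mu\in X}q(\lambda,\mu)^{-1}1_\lambda\ot1_\mu.
\]
Here $c_0=1$, and $c_n$ is a nonzero multiple of $\prod_\gamma(q_\gamma-q_\gamma^{-1})^{n_\gamma}[n_\gamma]_{q_\gamma}!$.

\smallskip
{\bf (Q4)} {\it The ribbon structure} \cite[\S 1]{sawin06}. The category $\Rep(G_q)$ is ribbon, and its twist $\theta$ acts on $L(\lambda)$ by $q(\lambda,\lambda+2\rho)^{-1}$.

\smallskip
Call $n$ \emph{restricted} if $n_\gamma<l_\gamma$ for all $\gamma$. There are $\prod_\gamma l_\gamma$ such functions, and by (Q3) the coefficient $c_n$ is nonzero exactly when $n$ is restricted.

\subsection{Linear independence}

\begin{lemma}\label{lem:indep}
For each $\mu\in X$, the operators $E^{(m)}F^{(n)}1_\mu$ are linearly independent in $\widehat{U}$.
\end{lemma}

\begin{proof}
Apply a nontrivial combination $\sum a_{mn}E^{(m)}F^{(n)}$ to the weight $\mu$ vector $\eta\ot\xi=\eta_{\nu+\mu}\ot\xi_{-\nu}$, with $\nu$ very dominant. By the coproduct formulas, $E^{(m)}F^{(n)}(\eta\ot\xi)$ is a nonzero multiple of $F^{(n)}\eta\ot E^{(m)}\xi$, plus terms whose second factor has a weight of smaller height. These leading terms are linearly independent by (Q2). So the terms for which $|m|$ has maximal height cannot cancel.
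\end{proof}

\section{The Tannakian center via the $R$-matrix}
\label{sect:center}

Let $\XM$ be the lattice of $\lambda\in X$ with $q(\lambda,\mu)^2=1$ for all $\mu\in X$. The map $\lambda\mapsto q(\lambda,\lambda)$ is a homomorphism $\XM\to\{\pm1\}$ with kernel $\XT$. For $\alpha\in\Pi$ put $\alpha^\ast=l_\alpha\alpha$. Since $q_\alpha^{2l_\alpha}=1$, we have $\alpha^\ast\in\XT$.

\subsection{Central vectors}

For vectors $v$ and $w$ of weights $\lambda$ and $\mu$, (Q3) gives the squared braiding as
\begin{equation}\label{eq:square}
c^2(v\ot w)=\sum_{m,n\text{ restricted}}b_{mn}\ F^{(m)}E^{(n)}v\ot E^{(m)}F^{(n)}w,
\end{equation}
where $b_{mn}=c_mc_n\,q(\lambda,\mu)^{-1}q(\lambda+|n|,\mu-|n|)^{-1}$. All of these scalars are nonzero, and $b_{00}=q(\lambda,\mu)^{-2}$.

\begin{lemma}\label{lem:central}
The largest M\"uger central subrepresentation of a representation $V$ is spanned by the weight vectors $v$, with weights in $\XM$, which satisfy
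\begin{equation}\label{eq:killed}
E^{(n)}v=F^{(n)}v=0\quad\text{for all restricted }n\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $V'$ be the set of $v$ such that $c^2-1$ kills $v\ot W$ for every finite-dimensional $W$. By Lemma \ref{lem:kernel} it is a subrepresentation, so it is the largest M\"uger central one. In particular it is graded. By \eqref{eq:square} and Lemma \ref{lem:indep}, a vector $v$ of weight $\lambda$ lies in $V'$ if and only if $q(\lambda,\mu)^{-2}v=v$ for all $\mu$ and $F^{(m)}E^{(n)}v=0$ for all restricted $(m,n)\neq(0,0)$.
\end{proof}

\begin{lemma}\label{lem:simples}
If $\lambda\in\XM$ is dominant, then $L(\lambda)$ is M\"uger central.
\end{lemma}

\begin{proof}
Let $v$ be a highest weight vector in $L=L(\lambda)$, and let $v^\ast\in L^\ast$ be the dual vector of weight $-\lambda$. For finite-dimensional $W$ consider the morphism
\[
g=(\opn{ev}\ot1)\circ\big(1\ot(c^2-1)\big):L^\ast\ot L\ot W\to W.
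\]
We must show that $g=0$. In \eqref{eq:square} the terms with $n\neq0$ vanish on $v$, and the remaining terms with $m\neq0$ are killed by $v^\ast$. Since $b_{00}=1$, we get $g(v^\ast\ot v\ot W)=0$.

By Lemma \ref{lem:kernel}, the $y\in L^\ast\ot L$ with $g(y\ot W)=0$ form a subrepresentation. It contains $U_q^+(v^\ast\ot v)=(U_q^+v^\ast)\ot v$. This is $L^\ast\ot v$, because $v^\ast$ is a lowest weight vector in the simple module $L^\ast$. So $\{v'\in L:g(L^\ast\ot v'\ot W)=0\}$ contains $v$. By Lemma \ref{lem:kernel} again, it is all of $L$.
\end{proof}

The only basis monomial of weight $a\alpha$ is $E_\alpha^{(a)}$, up to a scalar, and it is restricted when $a<l_\alpha$. Lemma \ref{lem:central} and (Q1) therefore give the following.
\begin{itemize}
\item[$(\ast)$] On a M\"uger central representation, $E_\alpha^{(a)}$ acts as zero unless $l_\alpha\mid a$, and it then acts as a multiple of a power of $E_\alpha^{(l_\alpha)}$. The same holds for $F_\alpha^{(a)}$.
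\end{itemize}
These operators shift weights by multiples of $\alpha^\ast\in\XT$. So every M\"uger central $V$ splits into subrepresentations $V_+\oplus V_-$, according to the sign $q(\lambda,\lambda)$ of its weights.

Let $\msc{E}$ be the tensor subcategory of M\"uger central representations with weights in $\XT$. For any $V$ in $\Rep(G_q)$, we have shown that the largest subobject in $\msc{E}$ is
\begin{equation}\label{eq:VE}
V_{\msc{E}}=\Big\{v\in\bigoplus_{\lambda\in\XT}V_\lambda:\ v\text{ satisfies \eqref{eq:killed}}\Big\}.
\end{equation}

\subsection{A symmetric fiber functor}
\label{sect:psi}

Fix $N>0$ with $q^N=1$ on $X\times X$. Then $NX\subseteq\XT$. Choose a basis $x_1,\dots,x_r$ of $X$ such that suitable multiples $d_ix_i$ form a basis of $\XT$. Define a bicharacter $\psi$ on $X$ by
\[
\psi(x_i,x_j)=q(x_i,x_j)\ \text{ if }i<j,\qquad\psi(x_i,x_j)=1\ \text{ if }i\geq j.
\]
Then $\psi^N=1$. On $\XT$ the form $q$ takes values $\pm1$ and is trivial on the diagonal, so a check on the basis $d_ix_i$ gives
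\begin{equation}\label{eq:psi}
\psi(\lambda,\mu)\,\psi(\mu,\lambda)^{-1}=q(\lambda,\mu)\qquad(\lambda,\mu\in\XT).
\end{equation}

Let $\omega:\Rep(G_q)\to\Vect$ be the forgetful functor, equipped with the tensor structure
\[
J=\sum_{\lambda,\mu}\psi(\lambda,\mu)1_\lambda\ot1_\mu:\ \omega(V)\ot\omega(W)\to\omega(V\ot W).
\]
Let $\OO$ be the Hopf algebra reconstructed from $\omega$. It equals $\OO(G_q)$ as a coalgebra, and its product is dual to $\Delta^\psi=J^{-1}\Delta(-)J$. We have $\Rep(G_q)\cong\Corep(\OO)$ as tensor categories.

\begin{proposition}\label{prop:tann}
The functor $\omega$ is symmetric on $\msc{E}$, and $\msc{E}=\Tann_q$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:central}, $R$ acts as $\Omega$ on M\"uger central objects. So by \eqref{eq:psi} the map $J^{-1}cJ$ is the flip on $\msc{E}$, and $\msc{E}$ is Tannakian. It also follows that a finite-dimensional M\"uger central $V$ has categorical dimension $\sum_\lambda q(\lambda,\lambda)\dim V_\lambda$. If $V$ lies in a Tannakian subcategory of the M\"uger center, then so does $V_-$. Its categorical dimension $-\dim V_-$ must then be nonnegative. Hence $V_-=0$ and $V$ lies in $\msc{E}$.
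\end{proof}

\subsection{The dual group}

For $\lambda\in\XT$ we have $q(\alpha,\lambda)^2=1$, so that $h_\alpha(\lambda):=\langle\alpha^\vee,\lambda\rangle/l_\alpha$ is an integer. The matrix $(h_\alpha(\beta^\ast))$ is integral, and is conjugate to the Cartan matrix of $G$ by a positive diagonal matrix. It is thus a Cartan matrix of finite type. Let $\dG$ be the semisimple group with character lattice $\XT$, simple roots $\alpha^\ast$ and simple coroots $h_\alpha$. This is the dual group of \cite{negron23}.

\begin{theorem}[{cf.\ \cite[Theorem 9.6]{negron23}}]\label{thm:dual}
The functor $\omega$ lifts to a symmetric tensor equivalence $\Tann_q\overset{\sim}\to\Rep(\dG)$ which preserves weights.
\end{theorem}

\begin{proof}
It suffices to treat finite-dimensional objects. For a vector $v$ of weight $\lambda$ in an object $V$ of $\msc{E}$, put
\[
e_\alpha v=\psi(\alpha^\ast,\lambda)E_\alpha^{(l_\alpha)}v,\qquad f_\alpha v=s_\alpha\psi(\lambda,\alpha^\ast)^{-1}F_\alpha^{(l_\alpha)}v,\qquad h_\alpha v=h_\alpha(\lambda)v,
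\]
where $s_\alpha=q_\alpha^{l_\alpha^2}\psi(\alpha^\ast,\alpha^\ast)$. Since $\psi$ is a bicharacter,
\[
[e_\alpha,f_\beta]v=s_\beta\,\frac{\psi(\alpha^\ast,\lambda)}{\psi(\lambda,\beta^\ast)\,\psi(\alpha^\ast,\beta^\ast)}\,[E_\alpha^{(l_\alpha)},F_\beta^{(l_\beta)}]v.
\]
This vanishes for $\alpha\neq\beta$. For $\alpha=\beta$, write $l=l_\alpha$ and $j=h_\alpha(\lambda)$. By \eqref{eq:psi} the scalar in front is $q_\alpha^{(j+1)l^2}$. By (Q1) and $(\ast)$ the commutator on the right acts on $v$ by $\qbin{jl}{l}_{q_\alpha}=q_\alpha^{(j+1)l^2}j$. Hence $[e_\alpha,f_\beta]=\delta_{\alpha\beta}h_\alpha$.

The Serre relations now hold automatically. Indeed, $\End(V)$ is a finite-dimensional module over the $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$. For $\beta\neq\alpha$ the element $e_\beta$ has weight $h_\alpha(\beta^\ast)$ and is killed by $\opn{ad}f_\alpha$, so it is killed by $(\opn{ad}e_\alpha)^{1-h_\alpha(\beta^\ast)}$. The same argument applies to $f_\beta$. Thus $V$ is a module over $\opn{Lie}(\dG)$ with weights in $\XT$, that is, a representation of $\dG$.

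Take $v$ and $w$ of weights $\lambda$ and $\mu$ in objects of $\msc{E}$. From (Q1), $(\ast)$ and \eqref{eq:psi} we find
\begin{align*}
\Delta^\psi(E_\alpha^{(l)})(v\ot w)&=\psi(\alpha^\ast,\mu)^{-1}E_\alpha^{(l)}v\ot w+\psi(\alpha^\ast,\lambda)^{-1}v\ot E_\alpha^{(l)}w,\\
\Delta^\psi(F_\alpha^{(l)})(v\ot w)&=\psi(\mu,\alpha^\ast)\,F_\alpha^{(l)}v\ot w+\psi(\lambda,\alpha^\ast)\,v\ot F_\alpha^{(l)}w.
\end{align*}
So $e_\alpha$ and $f_\alpha$ are primitive for $\Delta^\psi$, and $\omega$ lifts to a symmetric tensor functor $\msc{E}\to\Rep(\dG)$. By $(\ast)$ this functor is fully faithful and preserves simple objects. By Lemma \ref{lem:simples}, $L(\lambda)=L(\lambda)_+$ lies in $\msc{E}$ for each dominant $\lambda\in\XT$, so every simple $\dG$-representation is in the image. Since $\Rep(\dG)$ is semisimple, the functor is an equivalence.
\end{proof}

In particular, the matrix coefficients of $\Tann_q$ form a Hopf subalgebra $A\cong k[\dG]$ in $\OO$, and we are in the setting of Section \ref{sect:model}.

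\section{The small quantum group via the $R$-matrix}
\label{sect:small}

\subsection{A finite-dimensional Hopf algebra}

Let $\Lambda\subseteq\widehat{U}$ be the character group of $X/NX$. Its group algebra is spanned by the projections $1_{\bar\mu}$ onto cosets $\bar\mu\in X/NX$. It contains the $K_\alpha$, and both $\Omega$ and $J$ lie in $k\Lambda\ot k\Lambda$. Put
\[
u=\opn{span}\{E^{(m)}F^{(n)}\chi:\ m,n\text{ restricted},\ \chi\in\Lambda\}\subseteq\widehat{U}.
\]

\begin{lemma}\label{lem:u}
The space $u$ is a Hopf subalgebra of $\OO^\circ$, of dimension $[X:NX]\cdot(\prod_\gamma l_\gamma)^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:indep} the elements $E^{(m)}F^{(n)}1_{\bar\mu}$, with $m$ and $n$ restricted, form a basis of $u$. This gives the dimension.

The divided powers and $\Lambda$ generate a Hopf subalgebra $U$ of $\OO(G_q)^\circ$. We have $R\in U\ot U$, so $U$ is quasitriangular in the ordinary sense. In any quasitriangular Hopf algebra, the spans $H^+$ and $H^-$ of the left and right tensor factors of $R$ are Hopf subalgebras, and so is $H^+H^-=H^-H^+$ \cite[\S 2]{radford93}. (This is a formal consequence of the axioms for $R$.) In our case
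\[
R=\sum_{n\text{ restricted}}\ \sum_{\bar\mu}\ c_n\,E^{(n)}q(-,\mu)^{-1}\ot F^{(n)}1_{\bar\mu},
\]
and the right hand factors are linearly independent. So $H^+$ is spanned by the $E^{(n)}q(-,\mu)$, with $n$ restricted and $\mu\in X$. Symmetrically, $H^-$ is spanned by the $F^{(n)}q(\mu,-)$. The group $\Lambda$ normalizes both, and hence $u=H^+H^-\,k\Lambda$ is a Hopf subalgebra for $\Delta$. As $J^{\pm1}\in u\ot u$, it is also a Hopf subalgebra for $\Delta^\psi$.
\end{proof}

\subsection{The algebra $u_q$}

Let $\Sigma$ be the character group of $\XT/NX$, viewed as a finite subgroup of the maximal torus of $\dG$. Restriction of functionals from $\OO$ to $A=k[\dG]$ is a Hopf map. It kills $E^{(n)}$ and $F^{(n)}$ for restricted $n\neq0$, by Lemma \ref{lem:central}, and it sends $\chi\in\Lambda$ to $\chi|_{\XT}\in\Sigma$. It therefore gives a Hopf surjection $\pi:u\to k\Sigma$, with $\pi(\Lambda)=\Sigma$.

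\begin{definition}
We put $u_q=\{x\in u:(\pi\ot1)\Delta^\psi(x)=1\ot x\}$.
\end{definition}

\begin{proposition}\label{prop:uq}
The algebras $B=u_q$ and $u$ satisfy Hypotheses \ref{hyp}, and
\[
\dim u_q=[X:\XT]\cdot\Big(\prod_{\gamma\in\Phi^+}l_\gamma\Big)^2.
\]
\end{proposition}

\begin{proof}
The coaction $(\pi\ot1)\Delta^\psi$ makes $u$ a $\Sigma$-graded algebra with identity component $u_q$. Coassociativity gives $\Delta^\psi(u_q)\subseteq u_q\ot u$. For each $\sigma\in\Sigma$ choose a lift $\chi_\sigma\in\Lambda$. This is a unit of degree $\sigma$, so
\[
u=\bigoplus_{\sigma\in\Sigma}u_q\chi_\sigma=\bigoplus_{\sigma\in\Sigma}\chi_\sigma u_q.
\]
This proves (a). It also gives $\dim u_q=\dim u/[\XT:NX]$, which is the stated number.

Applying $1\ot\epsilon$ to the equation defining $u_q$ shows that $\pi=\epsilon$ on $u_q$. Since $u$ acts on objects of $\msc{E}$ through $\pi$, we get $V_{\msc{E}}\subseteq V^{u_q}$. We also get $\ker\pi=\bigoplus_\sigma\chi_\sigma(u_q\cap\ker\epsilon)$, so $\ker\pi$ kills $V^{u_q}$. This kernel contains $E^{(n)}$ and $F^{(n)}$ for restricted $n\neq0$, and $1_{\bar\mu}$ for $\mu\notin\XT$. By \eqref{eq:VE} it follows that $V^{u_q}\subseteq V_{\msc{E}}$. This proves (b).
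\end{proof}

\section{The fiber $\Vect\ot_{\Rep(\dG)}\Rep(G_q)$}
\label{sect:fiber}

\subsection{The main results}

A symmetric fiber functor on $\Tann_q\cong\Rep(\dG)$ is unique up to isomorphism \cite[Theorem 3.2]{dm82}. So the fiber over $\Tann_q$ may be computed with $\omega$, and it is the category $\Rep(G_q)_A$.

\begin{theorem}[{\cite[Theorems 13.1, 14.6]{negron23}}]\label{thm:1}
For every $G$ and $q$, the fiber $\Vect\ot_{\Rep(\dG)}\Rep(G_q)$ is a finite, integral, braided tensor category, with
\[
\FPdim\big(\Vect\ot_{\Rep(\dG)}\Rep(G_q)\big)=\dim u_q=[X:\XT]\cdot\Big(\prod_{\gamma\in\Phi^+}l_\gamma\Big)^2.
\]
The algebra $u_q$ has a quasitriangular quasi-Hopf structure for which restriction induces a braided tensor equivalence from the fiber to $\Rep(u_q)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:tann} and Theorem \ref{thm:dual} place us in the setting of Section \ref{sect:model}, and Proposition \ref{prop:uq} verifies Hypotheses \ref{hyp}. Now apply Theorem \ref{thm:rigid}.
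\end{proof}

The parameter $q$ is called \emph{maximally non-degenerate} if every $\lambda\in P$ with $q(\lambda,-)=1$ lies in $Q$.

\begin{theorem}[{\cite[Theorem 13.2]{negron23}}]\label{thm:2}
Let $G$ be simply-connected and $q$ maximally non-degenerate, with every $q_\alpha$ of even order. Then the fiber is non-degenerate, and it has a unique ribbon structure for which the reduction functor from $\Rep(G_q)$ is ribbon. It is thus modular, of Frobenius-Perron dimension
\[
|Z(G)|\cdot\Big(\prod_{\alpha\in\Pi}l_\alpha\Big)\cdot\Big(\prod_{\gamma\in\Phi^+}l_\gamma\Big)^2.
\]
\end{theorem}

The hypotheses hold for $q=\exp(\pi i(-,-)/l)$ whenever the lacing number divides $l$, where short roots have squared length $2$. Non-degeneracy is equivalent to factorizability \cite{shimizu19}, so in this situation $u_q$ is a factorizable ribbon quasi-Hopf algebra.

\subsection{Modular structures}

\begin{proof}[Proof of Theorem \ref{thm:2}]
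We begin with the lattice calculation of \cite[\S 10.1]{negron23}. Here $X=P$. If $\lambda\in\XM$ then $q(2\lambda,-)=1$, so $2\lambda=\sum_\alpha a_\alpha\alpha$ with $a_\alpha\in\mathbb{Z}$. Pairing with $\omega_\alpha$ gives $q_\alpha^{a_\alpha}=1$. As $q_\alpha$ has order $2l_\alpha$, the weight $\lambda$ is an integer combination of the $\alpha^\ast$. Hence $\XM=\XT=\bigoplus_\alpha\mathbb{Z}\alpha^\ast$. This lattice has index $[P:Q]\prod_\alpha l_\alpha=|Z(G)|\prod_\alpha l_\alpha$ in $X$, which gives the dimension. By Lemma \ref{lem:central} it also follows that $\msc{E}$ is the whole M\"uger center of $\Rep(G_q)$.

Let $M$ be M\"uger central in $\Rep(G_q)_A$. Under the identification $M\ot_A(A\ot V)=M\ot V$, the squared braiding in $\Rep(G_q)_A$ becomes that of $\Rep(G_q)$. So the representation underlying $M$ is M\"uger central, and lies in $\msc{E}$. Then $u_q$ acts trivially on $M$, hence on $\fib(M)$. By Theorem \ref{thm:equiv}, $M$ is a sum of copies of the unit. This proves non-degeneracy.

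For $\lambda\in\XT$ we have $q(\lambda,\lambda+2\rho)=q(\lambda,\lambda)q(\lambda,\rho)^2=1$, because $\rho\in X$. Since $\msc{E}$ is semisimple, (Q4) gives $\theta_A=1$. The twist now descends in the usual way (cf.\ \cite{ko02}). For any $M$ we have $\theta_{A\ot M}=(\theta_A\ot\theta_M)c^2=1\ot\theta_M$. So $\theta_M$ is $A$-linear when $M$ is an $A$-module, and $\theta$ defines a twist on $\Rep(G_q)_A$ which is preserved by the reduction functor. The identity $\theta_{M^\vee}=(\theta_M)^\vee$ holds for the free modules $A\ot V$ with $V$ finite-dimensional, and it passes to their quotients by naturality. Every object of finite length is such a quotient. So the twist is a ribbon structure, and it is determined by its values on free modules.
\end{proof}

\subsection{Comparison with the earlier proof}

In \cite{negron23} the Tannakian center is found inside the image of Lusztig's quantum Frobenius functor, and is then made classical by checking the Serre relations for each type of edge in the Dynkin diagram. Here Lemma \ref{lem:simples} supplies the central objects, and the Serre relations follow from finite-dimensionality. The Hopf algebra $u$, which is built there from the results of \cite{lusztig90,lentner16}, comes here from the tensor factors of $R$. Small orders of $q$ therefore need no separate treatment.

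The main inputs from \cite{negronSt} are normality of restriction, the existence of projectives in $\Rep(G_q)$, and their projectivity over the small quantum group. Lemma \ref{lem:central} replaces the first, and Lemma \ref{lem:trace} removes the need for the other two. Finally, \cite{negron23} forms the fiber in two stages, through $\Rep(\Sigma)$, and appeals to Takeuchi's theorems and to finite de-equivariantization \cite{dgno10,agp14}. Theorems \ref{thm:equiv} and \ref{thm:rigid} treat the fiber directly.

The longer route yields further results which we have not reproved. These include the projectivity of the Steinberg representation itself, and the description of the fiber over the full image of quantum Frobenius.

\begin{thebibliography}{99}

\bibitem{apw92} H.~H. Andersen, P.~Polo, and K.~Wen. Injective modules for quantum algebras. {\em Amer. J. Math.} 114 (1992).

\bibitem{agp14} I.~Angiono, C.~Galindo, and M.~Pereira. De-equivariantization of Hopf algebras. {\em Algebr. Represent. Theory} 17 (2014).

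\bibitem{ag03} S.~Arkhipov and D.~Gaitsgory. Another realization of the category of modules over the small quantum group. {\em Adv. Math.} 173 (2003).

\bibitem{caldero93} P.~Caldero. \'El\'ements ad-finis de certains groupes quantiques. {\em C. R. Acad. Sci. Paris S\'er. I} 316 (1993).

\bibitem{dm82} P.~Deligne and J.~S. Milne. Tannakian categories. In {\em Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900. Springer, 1982.

\bibitem{doi85} Y.~Doi. Algebras with total integrals. {\em Comm. Algebra} 13 (1985).

\bibitem{dss19} C.~L. Douglas, C.~Schommer-Pries, and N.~Snyder. The balanced tensor product of module categories. {\em Kyoto J. Math.} 59 (2019).

\bibitem{dgno10} V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik. On braided fusion categories I. {\em Selecta Math.} 16 (2010).

\bibitem{egno15} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik. {\em Tensor categories}. Amer. Math. Soc., 2015.

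\bibitem{glo} A.~M. Gainutdinov, S.~Lentner, and T.~Ohrmann. Modularization of small quantum groups. arXiv:1809.02116.

\bibitem{jantzen96} J.~C. Jantzen. {\em Lectures on quantum groups}. Amer. Math. Soc., 1996.

\bibitem{jl94} A.~Joseph and G.~Letzter. Separation of variables for quantized enveloping algebras. {\em Amer. J. Math.} 116 (1994).

\bibitem{ko02} A.~Kirillov, Jr. and V.~Ostrik. On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. {\em Adv. Math.} 171 (2002).

\bibitem{kt81} H.~F. Kreimer and M.~Takeuchi. Hopf algebras and Galois extensions of an algebra. {\em Indiana Univ. Math. J.} 30 (1981).

\bibitem{ls69} R.~G. Larson and M.~E. Sweedler. An associative orthogonal bilinear form for Hopf algebras. {\em Amer. J. Math.} 91 (1969).

\bibitem{lentner16} S.~Lentner. A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity. {\em Commun. Contemp. Math.} 18 (2016).

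\bibitem{lurie} J.~Lurie. {\em Higher algebra}. 2017.

\bibitem{lusztig90} G.~Lusztig. Quantum groups at roots of $1$. {\em Geom. Dedicata} 35 (1990).

\bibitem{lusztig93} G.~Lusztig. {\em Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{negron21} C.~Negron. Log-modular quantum groups at even roots of unity and the quantum Frobenius I. {\em Comm. Math. Phys.} 382 (2021).

\bibitem{negronSt} C.~Negron. Revisiting the Steinberg representation at arbitrary roots of $1$. arXiv:2306.14453.

\bibitem{negron23} C.~Negron. Quantum Frobenius and modularity for quantum groups at arbitrary roots of $1$. arXiv:2311.13797. Numbering refers to the version of November 2023.

\bibitem{radford93} D.~E. Radford. Minimal quasitriangular Hopf algebras. {\em J. Algebra} 157 (1993).

\bibitem{sawin06} S.~F. Sawin. Quantum groups at roots of unity and modularity. {\em J. Knot Theory Ramifications} 15 (2006).

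\bibitem{shimizu19} K.~Shimizu. Non-degeneracy conditions for braided finite tensor categories. {\em Adv. Math.} 355 (2019).

\bibitem{sy26} K.~Shimizu and H.~Yadav. Ribbon categories from ind-exact algebras: simple current case. arXiv:2603.28215.

\bibitem{skryabin25} S.~Skryabin. On Takeuchi's correspondence. arXiv:2501.06045.

\bibitem{takeuchi79} M.~Takeuchi. Relative Hopf modules---equivalences and freeness criteria. {\em J. Algebra} 60 (1979).

\end{thebibliography}

\end{document}
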